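# A direct proof of the refined Broué conjecture for $p$-solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that certain blocks of $p$-solvable groups are splendidly Rickard equivalent to their Brauer correspondents over $\mathbb F_p$. His proof descends a construction of Harris and Linckelmann. We construct the equivalence directly over $\mathbb F_p$, as a direct summand of the functor $E\otimes\operatorname{Ind}_H^G(-)$, where $E$ is a tensor product of two-term complexes. The proof uses no twisted group algebras, no fusion splitting theorem and no descent theorem. The same construction applies to every block with abelian defect groups of every $p$-solvable group. We also give a short proof of Miller's theorem on endosplit resolutions.

## 1. Introduction

Groups are finite, modules are finite-dimensional and complexes are bounded. Let $k$ be a field of characteristic $p$, let $P\le H\le G$ with $P$ a $p$-group, and let $b,c$ be central idempotents of $kG,kH$. Following [R, KL], a complex $X$ of $kGb$–$kHc$-bimodules is a *splendid Rickard complex* if its terms are relatively $\Delta P$-projective $p$-permutation $k[G\times H]$-modules and there are homotopy equivalences of bimodule complexes
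$$X\otimes_{kH}X^*\simeq kGb,\qquad X^*\otimes_{kG}X\simeq kHc .$$
Kessar and Linckelmann [KL] refined Broué's conjecture by predicting such a complex between any block with abelian defect groups and its Brauer correspondent, with no assumption on the size of $k$.

Our main purpose is a short proof of the following theorem.

**Theorem A** (Miller [M1, Theorem 1.1]). *Let $G=O_{p',p,p'}(G)$ have an abelian Sylow $p$-subgroup $P$. Let $b'$ be a $G$-stable block of $\overline{\mathbb F}_pO_{p'}(G)$, and let $b$ be a block of $\mathbb F_pG$ with $bb'\ne0$. Then $b$ is splendidly Rickard equivalent to its Brauer correspondent $c$ in $\mathbb F_pN_G(P)$.*

We also reprove the other main result of [M1]. Its terms are defined in Section 2.

**Theorem B** (Miller [M1, Theorem 1.3]).

(a) *An endosplit complex of $kG$-modules with no contractible summand is a direct summand of an endosplit complex $\bigoplus_i\operatorname{Ind}_{P_i}^G\operatorname{Res}^G_{P_i}Y$, where the $P_i$ are $p$-subgroups and $Y$ is a chain tensor of relative syzygies.*

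(b) *Let $k'/k$ be an extension of finite fields. An endosplit complex of $k'G$-modules with no contractible summand descends to $k$ if and only if its homology does.*

Finally, our proof of Theorem A gives the general statement, which is left open in [M1].

**Theorem C.** *Let $G$ be $p$-solvable and let $k$ be any field of characteristic $p$. Every block of $kG$ with abelian defect groups is splendidly Rickard equivalent to its Brauer correspondent.*

Splendid Rickard complexes lift from $k$ to a complete discrete valuation ring with residue field $k$ [R, Theorem 5.2]. So Theorem C settles the Kessar–Linckelmann conjecture for $p$-solvable groups.

### Previous work

Over algebraically closed fields, Theorem C is due to Rickard [R] for $p$-nilpotent groups and to Harris and Linckelmann [HL] in general. Over $\mathbb F_p$, $p$-nilpotent groups were studied by Boltje and Yılmaz [BY] and by Miller [M2].

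The only proof of Theorem A that I know is the one in [M1]. It has five ingredients:

1. Dade's classification of endo-permutation modules for abelian $p$-groups, and Rickard's resolutions of these modules.
2. The description in [HL] of both blocks by one twisted group algebra, which rests on Dade's fusion splitting theorem.
3. The tilting complex of [HL], and the proof that it is splendid.
4. Theorem B, obtained from the theory of relatively endotrivial complexes, to descend to $\mathbb F_p[b']$.
5. Lifting to characteristic zero and the descent theorem [KL, Theorem 6.5], to reach $\mathbb F_p$.

More recent results of Du and Huang [DH, Section 8] and of Huang [H] produce splendid Rickard equivalences from Morita equivalences with endo-permutation source. They take the Morita equivalence as input.

### What is new

Our proof of Theorem A keeps only the first ingredient. Beyond textbook facts, the only result it quotes is Dade's 1978 classification.

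The new step is Lemma 4. We let all of $G$ act on the resolution $E$, instead of inducing a resolution from $P$. The Morita equivalence then comes from computing one Brauer quotient in two ways. It appears as a summand of the homology of a complex of $p$-permutation modules, so splendidness is immediate.

The proof of Theorem A ends with Section 3 and does not use Theorem B. In Section 4, the proof of B(a) is Miller's argument with the theory of relatively endotrivial complexes removed. The proof of B(b) is different and does not use (a). Theorem C, which to my knowledge is new, is proved in Section 5.

## 2. Preliminaries

Unadorned tensor products are over $k$. A complex is *split* if it is the direct sum of its homology and a contractible complex. Equivalently, $dsd=d$ for some module map $s$ of degree $1$. Splitness is preserved by additive functors, by tensor products and by passing to summands. By averaging $s$, it can be tested on a Sylow $p$-subgroup.

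The Brauer quotient at a $p$-subgroup $R$ is $M(R)=M^R/\sum_{Q<R}\operatorname{Tr}_Q^R(M^Q)$. It satisfies $(k\Omega)(R)=k[\Omega^R]$, and on $p$-permutation modules it commutes with duals and tensor products.

A complex $X$ of $p$-permutation $kG$-modules is *endosplit*, or an *endosplit $p$-permutation resolution*, if its homology $H_*(X)$ lies in one degree and $\operatorname{End}_k(X)=X^*\otimes X$ is split. Duals and tensor products of endosplit complexes are endosplit.

The next two lemmas are known; see [R, Section 7] and [Al, H].

**Lemma 1.** *Let $X$ be endosplit. Every direct summand of $H_*(X)$ is the homology of a direct summand of $X$. Two summands of $X$ with isomorphic homology are homotopy equivalent.*

*Proof.* As $\operatorname{End}_k(X)$ is split, taking its homology commutes with taking $G$-fixed points. So the algebra of chain endomorphisms of $X$ maps onto $\operatorname{End}_{kG}(H_*(X))$, and the kernel consists of the null-homotopic maps. For the first claim, lift an idempotent. For the second, lift an isomorphism and its inverse. ∎

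For $Q\le G$, let $E_{G/Q}$ be the augmentation complex $k[G/Q]\to k$, in degrees $1$ and $0$. Write $E_{G/Q}^n$ for its $n$-th tensor power, using the dual if $n<0$. A *chain tensor of relative syzygies* is a shift of a tensor product of complexes $E_{G/Q}^{\pm1}$, with each $Q$ a non-Sylow $p$-subgroup.

**Lemma 2.** *$E_{G/Q}$ is endosplit.*

*Proof.* The self-dual complex $E_{G/Q}^*\otimes E_{G/Q}$ has three terms. Its last differential has the section $x^*\mapsto\pm x^*\otimes x$, for $x\in G/Q$. By duality its first differential is split injective. ∎

Now let $P$ be an abelian $p$-group. Call a family of integers $n=(n_Q)_{Q<P}$ *reduced* if $n_Q\in\{0,1\}$ whenever $P/Q$ is cyclic, and $n_Q=0$ whenever $|P/Q|=2$. Put
$$E_n=\bigotimes_{Q<P}E_{P/Q}^{\,n_Q},\qquad U_n=H_*(E_n).$$
Then $E_n$ is endosplit, and $E_n(P)=k$ because $P$ fixes no point of $P/Q$.

**Dade's theorem** ([D1, Theorem 12.5]; see also [L1, Theorem 7.8.1]). *Let $F\supseteq k$ be a field. Let $V$ be an $FP$-module of dimension prime to $p$ such that $\operatorname{End}_F(V)$ is a permutation module. Then there is a unique reduced $n$ such that $V^*\otimes U_n$ is a permutation $FP$-module.*

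This restates the fact that the Dade group of $P$ is the direct sum of the cyclic groups generated by the classes of the modules $H_*(E_{P/Q})$. By the Noether–Deuring theorem, it is enough to know it for algebraically closed $F$.

## 3. Proof of Theorem A

### 3.1. Setting

Let $k$ be finite. Let $N$ be a normal $p'$-subgroup of $G$, and let $e$ be a $G$-stable block of $kN$. Then $S=kNe$ is a simple algebra, and its centre $F$ is a finite field on which $G$ acts. Assume:

$$P\text{ is an abelian Sylow }p\text{-subgroup of }C_G(F),\text{ and }NP\trianglelefteq G.\tag{$*$}$$

For Theorem A only the case $C_G(F)=G$ is needed. Put
$$H=N_G(P),\qquad C=N\cap H=C_N(P),\qquad f=\operatorname{Br}_P(e),\qquad T=kCf=S(P).$$
The Frattini argument gives $G=NH$. We identify $P$ with its image in $\bar G=G/N$, where it is normal.

By Wedderburn's theorems, $S=\operatorname{End}_F(V)$. Here $\dim_FV$ is an absolutely irreducible degree of the $p'$-group $N$, so it is prime to $p$.

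Consider the pairs $(u,s)\in P\times S^\times$ such that $u$ and $s$ induce the same automorphism of $S$. By Skolem–Noether they form a central extension of $P$ by the $p'$-group $F^\times$. Its unique Sylow $p$-subgroup is the graph of the unique homomorphism $\sigma:P\to S^\times$ inducing the action of $P$ on $S$.

Through $\sigma$, the space $V$ is an $FP$-module. The module $\operatorname{End}_F(V)=S$ is a summand of the permutation $FP$-module $FN$, so it is a permutation module. Let $n$ be the reduced family attached to $V$ by Dade's theorem.

Call a complex $E$ of $k\bar G$-modules, with homology $U$, *adapted* if

- $E$ is endosplit,
- $E(P)=k$ as a complex of vector spaces, and
- $V^*\otimes U$ is a permutation $FP$-module.

**Lemma 3.** *The family $n$ is $H$-invariant. If $P$ is a Sylow $p$-subgroup of $G$, then $E_n$ extends to an adapted complex.*

*Proof.* Let $h\in H$. As $V$ is the only simple $S$-module, there is an additive bijection $\phi:V\to V$ with $\phi(sv)={}^hs\,\phi(v)$ for all $s\in S$. It is semilinear over $F$. Uniqueness of $\sigma$ gives ${}^h\sigma(u)=\sigma({}^hu)$. So $\phi$ and conjugation by $h$ induce a semilinear bijection $V^*\otimes U_n\to V^*\otimes U_{{}^hn}$ that intertwines $u$ with ${}^hu$. It carries a $P$-stable basis to a $P$-stable basis. By uniqueness in Dade's theorem, ${}^hn=n$.

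If $P$ is Sylow, then $\bar G=P\rtimes L$ by Schur–Zassenhaus. Conjugation by $x\in L$ gives isomorphisms $E_{P/Q}^{\pm1}\to E_{P/{}^xQ}^{\pm1}$. Since $n$ is invariant, $L$ acts on $E_n$ by applying these isomorphisms and permuting the tensor factors, with the usual sign rule. This extends the action of $P$ to $\bar G$. All three conditions can be tested on the Sylow subgroup $P$, where they hold. ∎

### 3.2. The Morita bimodule

Fix an adapted complex $E$ with homology $U$. Put
$$D=\{(g,h)\in G\times H: gN=hN\}=(N\times1)\Delta H,\qquad K=(N\times1)\Delta P\trianglelefteq D.$$
The group $D$ acts on $S$ by $(g,h)s=gsh^{-1}$, and on $E$ through $\bar G$. Since $N\times C\le D$, every $kD$-module is a $kN$–$kC$-bimodule. We note:

$$\text{every }kD\text{-module }W\text{ with }eW=W\text{ is relatively }K\text{-projective.}\tag{1}$$

If $C_G(F)=G$, this holds because $|D:K|=|H:P|$ is prime to $p$. In general, $|C_H(F):P|$ is prime to $p$ and the field trace $F\to F^H$ is onto, so $\operatorname{Tr}_P^H(z)=e$ for some $z\in F$. Then (1) follows from Higman's criterion, applied to left multiplication by $z$.

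**Lemma 4.** *The $kD$-module $W=S\otimes U$ has a direct summand $M$ which is a Morita $S$–$T$-bimodule.*

*Proof.* Let $\Omega$ be a $P$-stable $F$-basis of $V^*\otimes U$. Since $S=V\otimes_FV^*$,
$$\operatorname{Res}_KW\cong V\otimes_FF\Omega,\tag{2}$$
where $N\times 1$ acts on the first factor and $\Delta P$ acts diagonally. For each $P$-orbit $O\subseteq\Omega$, the summand $V\otimes_FFO$ has the local endomorphism ring $\operatorname{End}_{FP}(FO)$, so it is indecomposable. Its dimension is $|O|\dim V$.

By (1), an indecomposable summand of the $kD$-module $W$ is a summand of a module induced from an indecomposable $kK$-module. As $K\trianglelefteq D$, the indecomposable summands of its restriction to $K$ are conjugate, and so have equal dimension. Sorting the summands of $W$ by this dimension gives a decomposition $W=M\oplus M'$ over $kD$ with
$$\operatorname{Res}_KM\cong V\otimes_FF[\Omega^P],\qquad \operatorname{Res}_KM'\cong V\otimes_FF[\Omega\smallsetminus\Omega^P].$$
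Choose the isomorphism (2) to be the sum of these two.

Let $A=\operatorname{End}_{kN}(W)$, a $P$-algebra through $\Delta P$, and let $i\in A$ be the projection onto $M$. We compute $A(P)$ in two ways.

First, (2) gives $A\cong\operatorname{End}_F(F\Omega)$. The group $P$ permutes the matrix units and fixes exactly those indexed by $\Omega^P\times\Omega^P$. Hence $\operatorname{Br}_P(i)=1$, and $\operatorname{Br}_P$ maps $iAi=\operatorname{End}_S(M)$ isomorphically onto $A(P)$.

Second, $N$ acts trivially on $U$, so $A=S^{\mathrm{op}}\otimes\operatorname{End}_k(U)$. As $E$ is endosplit, $\operatorname{End}_k(U)$ is a $p$-permutation module homotopy equivalent to $E^*\otimes E$. As $E(P)=k$, its Brauer quotient at $P$ is $k$. Hence $A(P)=S(P)^{\mathrm{op}}=T^{\mathrm{op}}$, and right multiplication by $t\in kC$ has image $tf$ in $A(P)$.

Comparing the two computations, the right action of $kC$ on $M$ factors through an isomorphism
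$$T\cong\operatorname{End}_S(M)^{\mathrm{op}}.$$
Finally $T=S(P)\neq0$, because $S$ is a permutation $FP$-module of dimension prime to $p$. So $M$ is a nonzero module for the simple algebra $S$, hence a progenerator. ∎

Lemma 4 is a form, for abelian $P$, of Dade's theorem on Clifford theory above the Glauberman correspondence [D2]; see [T] for versions over small fields. We have not used those results.

### 3.3. The Rickard complex

**Proposition 5.** *If $(*)$ holds and an adapted complex $E$ exists, then $kGe$ and $kHf$ are Morita equivalent and splendidly Rickard equivalent.*

*Proof.* The $kD$-module $S$ is a summand of $kN=k[D/\Delta H]$, so $S\otimes E$ is endosplit. By Lemma 1 it has a summand $Y$ with homology $M$. As $f$ is $H$-stable and $Mf=M$, we may replace $Y$ by $Yf$. Put
$$X=\operatorname{Ind}_D^{G\times H}Y,\qquad \widetilde M=H_*(X)=\operatorname{Ind}_D^{G\times H}M.$$
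The terms of $X$ are $p$-permutation $kGe$–$kHf$-bimodules. They are relatively $\Delta P$-projective by (1), since $\Delta P$ is a Sylow $p$-subgroup of $K$.

*The homology is a Morita bimodule.* This is the standard argument of Marcus [Ma]. By Mackey's formula, $\widetilde M=kG\otimes_{kN}M$ as a left module, and $\widetilde M=M\otimes_{kC}kH$ as a $kN$–$kH$-bimodule. The first description shows that $\widetilde M$ is a progenerator for $kGe$. The two together give
$$\operatorname{End}_{kG}(\widetilde M)=\operatorname{Hom}_{kN}(M,M\otimes_{kC}kH)=T\otimes_{kC}kH=kHf,$$
where $kHf$ acts by right multiplication. So $\widetilde M$ is a Morita bimodule. Its inverse is $\widetilde M^*$, because the algebras are symmetric.

The terms and the homology of $X$ are projective on each side, so $X$ is split on each side. Hence $X\otimes_{kH}X^*$ and $X^*\otimes_{kG}X$ have homology only in degree $0$, equal to $kGe$ and $kHf$ respectively. It remains to show that they are split as complexes of bimodules.

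*The two products split.* The complex $X$ is a summand of
$$B=\operatorname{Ind}_D^{G\times H}(E\otimes kN)=E\otimes kG.$$
Here and below, the left action is diagonal and the right action is on the last factor only. With this convention $B^*\cong E^*\otimes kG$ as complexes of $kH$–$kG$-bimodules, by $\xi\otimes g^*\mapsto g^{-1}\xi\otimes g^{-1}$. The tensor identity gives
$$B^*\otimes_{kG}B\cong(E^*\otimes E)\otimes kG,\qquad B\otimes_{kH}B^*\cong(E\otimes E^*)\otimes(kG\otimes_{kH}kG).$$
Both are split, because $E$ is endosplit. So are their summands $X^*\otimes_{kG}X$ and $X\otimes_{kH}X^*$. ∎

### 3.4. Conclusion

*Proof of Theorem A.* Take $k=\mathbb F_p$ and $N=O_{p'}(G)$, and let $e$ be the sum of the Galois conjugates of $b'$. These conjugates are $G$-stable and span $\overline{\mathbb F}_p\otimes F$, so $C_G(F)=G$. Also $NP=O_{p',p}(G)$. Thus $(*)$ holds, and Lemma 3 and Proposition 5 apply. It remains to check that $e=b$ and $f=c$.

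As $P$ is a central Sylow subgroup of $C_G(P)$, we have $C_G(P)=P\times C_1$ for a $p'$-group $C_1$. The $p'$-group $NC_1$ is normal in $NH=G$, so $C_1\le N$ and $C_1=C$.

Since $P\trianglelefteq H$, the central idempotents of $kH$ lie in $Z(kC_H(P))=kP\otimes Z(kC)$, and hence in $Z(kC)$. By Lemma 4 the algebra $kCf$ is simple. So $f$ is a block of $kH$. By the Morita equivalence, $e$ is a block of $kG$.

Now $bb'\ne0$ gives $b=e$. Finally $\operatorname{Br}_P(b)=f\ne0$, so $P$ is a defect group of $b$ and $c=f$. ∎

*Remark.* Linckelmann's stronger notion of splendidness [L2] requires the terms to be sums of summands of bimodules $kGi\otimes_{kQ}jkH$, with $Q\le P$ and fixed source idempotents $i,j$. In Theorem A this is automatic. Both blocks have Brauer quotient $kP\otimes T$ at $P$, so $P$ has a unique local point $\gamma$ on each. Since $H$ controls fusion in $P$, every local pointed group $Q_\delta$ with $Q\le P$ lies in $P_\gamma$. An indecomposable $p$-permutation bimodule with vertex $\Delta Q$ is a summand of some $kGi'\otimes_{kQ}j'kH$ with $i',j'$ in local points of $Q$. It is therefore a summand of $kGi\otimes_{kQ}jkH$.

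## 4. Proof of Theorem B

In this section $G$ and $k$ are arbitrary. Let $X$ be a complex of $p$-permutation $kG$-modules. A *degree function* for $X$ is a conjugation-invariant integer function $\mu$ on the $p$-subgroups of $G$ such that each $X(R)$ has no homology outside degree $\mu(R)$. These are essentially Miller's $h$-marks. Degree functions add under tensor products and change sign under duality.

The splitting criterion below goes back to Bouc [B1]. For its consequence, compare [M1, Section 3].

**Lemma 6.** *If $0$ is a degree function for $X$, then $X$ is split. Consequently, $X$ is endosplit if and only if it has a degree function.*

*Proof.* Let $\pi:M_1\to M_2$ be a map of $p$-permutation modules that is surjective on all Brauer quotients. By induction on $|R|$, the map $M_1^R\to M_2^R$ is onto for every $p$-subgroup $R$. So every map $k[G/R]\to M_2$ lifts through $\pi$. As $M_2$ is a summand of a sum of modules $k[G/R]$, the map $\pi$ is split surjective.

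If the lowest term of $X$ has negative degree, this applies to the last differential and splits off a contractible summand. The dual argument applies if the highest term has positive degree. Repeating, we are left with one module in degree $0$.

If $X$ has a degree function, apply this to $X^*\otimes X$ to see that $X$ is endosplit. Conversely, if $X$ is endosplit, then $X(R)^*\otimes X(R)$ has homology only in degree $0$. By the Künneth formula, $X(R)$ has homology in at most one degree. ∎

For a $p$-subgroup $Q$, the complex $E_{G/Q}$ has the degree function
$$\omega_Q(R)=\begin{cases}1&\text{if }R\text{ is conjugate to a subgroup of }Q,\\0&\text{otherwise.}\end{cases}$$
The matrix $(\omega_Q(R))$, indexed by conjugacy classes, is unitriangular (compare [B2]). For $Q$ Sylow, $\omega_Q=1$ is also a degree function of the shift $k[1]$. So every conjugation-invariant integer function is a degree function of some chain tensor of relative syzygies.

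We also use Fitting's lemma in the following form. If $X$ has no contractible summand, then every chain endomorphism of $X$ homotopic to the identity is invertible.

*Proof of (a).* Let $X$ be the given complex. Choose a chain tensor of relative syzygies $Y$ that shares a degree function with $X$. By Lemma 6, $Y^*\otimes X$ is homotopy equivalent to a $p$-permutation module. This module is a summand of some $\bigoplus_ik[G/P_i]$, with the $P_i$ being $p$-subgroups.

The Euler characteristic of $Y$ is $\pm1$ modulo $p$, so the trace splits the unit $k\to Y\otimes Y^*$. Thus $X$ is a summand of $Y\otimes Y^*\otimes X$. It is therefore a retract, up to homotopy, of the endosplit complex
$$Y\otimes\bigoplus_ik[G/P_i]\cong\bigoplus_i\operatorname{Ind}_{P_i}^G\operatorname{Res}^G_{P_i}Y.$$
By Fitting's lemma it is a direct summand. ∎

*Proof of (b).* Let $X$ be the given complex. If $X$ descends, then so does its homology.

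Conversely, suppose $H_*(X)\cong k'\otimes M_0$, and put $r=[k':k]$. Let $X_k$ be $X$ regarded as a complex of $kG$-modules. It has the same degree functions as $X$, so it is endosplit, and its homology is $M_0^{\oplus r}$. By Lemma 1 it has a summand $X_0$ with homology $M_0$. We may assume that $X_0$ has no contractible summand.

Both $k'\otimes X_0$ and $X$ are summands of the endosplit complex $k'\otimes X_k$, the latter because $k'/k$ is separable. By Lemma 1 they are homotopy equivalent. Neither has a contractible summand: for $k'\otimes X_0$ this follows from Krull–Schmidt, since it restricts to $X_0^{\oplus r}$. By Fitting's lemma, $X\cong k'\otimes X_0$. ∎

## 5. Proof of Theorem C

Over a small field, a $G$-stable block of $kO_{p'}(G)$ need not have Sylow defect in $G$. This is the obstruction noted at the end of [M1]. Hypothesis $(*)$ allows for it, because the defect group turns out to be Sylow in $C_G(F)$. We first remove the Sylow assumption from Lemma 3.

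**Lemma 7.** *Under $(*)$, an adapted complex always exists.*

*Proof.* The complex $E_n$ of $kP$-modules has the degree function $\mu(R)=\sum_{R\le Q<P}n_Q$. This function vanishes at $P$, and it is $\bar G$-invariant by Lemma 3.

Let $Q$ run over representatives of the $\bar G$-classes of proper subgroups of $P$, and form the functions $\omega_Q$ for $\bar G$. By unitriangularity there are integers $m_Q$ such that $\mu=\sum_Q m_Q\omega_Q$ on the subgroups of $P$. Put
$$E=\bigotimes_QE_{\bar G/Q}^{\,m_Q},\qquad U=H_*(E).$$
Then $E$ is endosplit and $E(P)=k$.

The complex $E_n^*\otimes\operatorname{Res}_PE$ has degree function $0$. By Lemma 6, its homology $U_n^*\otimes U$ is a permutation $kP$-module. Since $\dim U_n$ is prime to $p$, the module $V^*\otimes U$ is a summand of $(V^*\otimes U_n)\otimes(U_n^*\otimes U)$. So it is a permutation $FP$-module. ∎

We use two classical facts about a $p$-solvable group $\Gamma$.

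- **Fong** [N, Theorem 10.20]. A $\Gamma$-stable block of $\overline{\mathbb F}_pO_{p'}(\Gamma)$ is a block of $\overline{\mathbb F}_p\Gamma$ whose defect groups are Sylow.
- **Hall–Higman** [HH, Lemma 1.2.3]. If $O_{p'}(\Gamma)=1$, then $O_p(\Gamma)$ contains its centralizer.

*Proof of Theorem C.* Let $b$ be the block. Its coefficients lie in a finite subfield of $k$, and splendid Rickard complexes are preserved by extension of scalars. So we may assume that $k$ is finite.

We use induction on $|G|$. Let $N=O_{p'}(G)$, let $e$ be a block of $kN$ with $be\neq0$, and let $I$ be the stabilizer of $e$ in $G$.

*Case 1: $I<G$.* This is the Fong–Reynolds reduction, which works over any field. Put $b_1=be\in e\,kG\,e=kIe$. The conjugates of $b_1$ indexed by $G/I$ are orthogonal and have sum $b$. So $kGb_1$ is a Morita $kGb$–$kIb_1$-bimodule, and $b_1$ is a block of $kI$.

Let $P$ be a defect group of $b_1$. Then $b=\operatorname{Tr}_I^G(b_1)$ is a trace from $P$, and $\operatorname{Br}_P(b)\ne0$ because $bb_1=b_1$. So $P$ is also a defect group of $b$.

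Put $H=N_G(P)$ and $H_1=N_I(P)$. The Brauer correspondents are $c=\operatorname{Br}_P(b)$ and $c_1=\operatorname{Br}_P(b_1)$. The conjugates of $c_1$ indexed by $H/H_1$ are orthogonal, because those of $b_1$ are. Their sum is a nonzero central idempotent of $kHc$, so it equals $c$. Hence $c_1kH$ is a Morita $kH_1c_1$–$kHc$-bimodule.

By induction there is a splendid Rickard complex $X_1$ for $b_1$ and $c_1$. Then
$$kGb_1\otimes_{kI}X_1\otimes_{kH_1}c_1kH=\operatorname{Ind}_{I\times H_1}^{G\times H}X_1$$
is one for $b$ and $c$.

*Case 2: $I=G$.* Let $F=Z(kNe)$ and $G_0=C_G(F)$, and let $P$ be a Sylow $p$-subgroup of $G_0$. Since $N\le G_0\trianglelefteq G$, we have $O_{p'}(G_0)=N$.

Over $\bar k$, write $e=\sum_je_j$ as a sum of blocks of $\bar kN$. These correspond to the $k$-embeddings $F\to\bar k$, so each $e_j$ has stabilizer $G_0$. By Fong's theorem, $e_j$ is a block of $\bar kG_0$ with defect group $P$. By the Fong–Reynolds argument above, applied over $\bar k$, each $\operatorname{Tr}_{G_0}^G(e_j)$ is a block of $\bar kG$ with defect group $P$. These blocks form one Galois orbit, whose sum is $e$. So $e$ is a block of $kG$ with defect group $P$. In particular $b=e$, and $P$ is abelian.

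By Hall–Higman, the abelian Sylow subgroup $PN/N$ of $G_0/N$ equals $O_p(G_0/N)$. So $NP\trianglelefteq G$, and $(*)$ holds. Lemma 7 and Proposition 5 now give a splendid Rickard complex between $b=e$ and its Brauer correspondent $\operatorname{Br}_P(e)$. ∎

## References

[Al] J. L. Alperin, *A construction of endo-permutation modules*, J. Group Theory 4 (2001), 3–10.

[BY] R. Boltje and D. Yılmaz, *Galois descent of equivalences between blocks of $p$-nilpotent groups*, Proc. Amer. Math. Soc. 150 (2022), 559–573.

[B1] S. Bouc, *Résolutions de foncteurs de Mackey*, Proc. Sympos. Pure Math. 63 (1998), 31–83.

[B2] S. Bouc, *A remark on the Dade group and the Burnside group*, J. Algebra 279 (2004), 180–190.

[D1] E. C. Dade, *Endo-permutation modules over $p$-groups I, II*, Ann. of Math. 107 (1978), 459–494; 108 (1978), 317–346.

[D2] E. C. Dade, *A correspondence of characters*, Proc. Sympos. Pure Math. 37 (1980), 401–403.

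[DH] Y. Du and X. Huang, *The refined Broué conjecture for RoCK blocks of double covers of symmetric and alternating groups*, arXiv:2510.02147.

[HH] P. Hall and G. Higman, *On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem*, Proc. London Math. Soc. (3) 6 (1956), 1–42.

[HL] M. E. Harris and M. Linckelmann, *Splendid derived equivalences for blocks of finite $p$-solvable groups*, J. London Math. Soc. (2) 62 (2000), 85–96.

[H] X. Huang, *Fusion-stable endosplit $p$-permutation resolutions*, arXiv:2609.15971.

[KL] R. Kessar and M. Linckelmann, *Descent of equivalences and character bijections*, in Geometric and Topological Aspects of the Representation Theory of Finite Groups, Springer, 2018, 181–212.

[L1] M. Linckelmann, *The Block Theory of Finite Group Algebras I, II*, Cambridge University Press, 2018.

[L2] M. Linckelmann, *On derived equivalences and local structure of blocks of finite groups*, Turkish J. Math. 22 (1998), 93–107.

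[Ma] A. Marcus, *On equivalences between blocks of group algebras: reduction to the simple components*, J. Algebra 184 (1996), 372–396.

[M1] S. K. Miller, *On endosplit $p$-permutation resolutions and Broué's conjecture for $p$-solvable groups*, arXiv:2408.04094.

[M2] S. K. Miller, *Galois descent of splendid Rickard equivalences for blocks of $p$-nilpotent groups*, arXiv:2405.16061.

[N] G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge University Press, 1998.

[R] J. Rickard, *Splendid equivalences: derived categories and permutation modules*, Proc. London Math. Soc. (3) 72 (1996), 331–358.

[T] A. Turull, *Above the Glauberman correspondence*, Adv. Math. 217 (2008), 2170–2205.
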